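\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Sat}{\operatorname{Sat}}

\begin{document}

\title{A short proof of the generalized Forelli theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Joo, Kim and Schmalz on the
complex analyticity of functions that are: (i) smooth at the zero of
an aligned holomorphic vector field, and (ii) holomorphic along its
complex integral curves. The proof never differentiates the function,
so that (i) may be weakened to the existence of a formal Taylor series.
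\end{abstract}
\maketitle

\section{Introduction}

Write $F\in\mathcal C^\infty(0)$ if, for each $k$, the function $F$ is
of class $\mathcal C^k$ on some neighborhood of the origin. Our starting
point is a classical criterion for holomorphy on the unit ball
$B^n\subset\CC^n$.

\begin{thm}[Forelli \cite{For}, Stoll \cite{Stoll}]
A function $F\colon B^n\to\CC$ is holomorphic provided that
\begin{itemize}
\item[(i)] $F\in\mathcal C^\infty(0)$, and
\item[(ii)] $F$ is holomorphic on each complex line through the origin.
\end{itemize}
\end{thm}

Chirka \cite{Chirka}, Joo--Kim--Schmalz \cite{JKS13} and Cho--Kim
\cite{CK} replaced the lines by curved discs through the origin. Kim,
Poletsky and Schmalz \cite{KPS} replaced them instead by the integral
curves of a field $\sum\lambda_jz_j\,\partial/\partial z_j$ with all
ratios $\lambda_j/\lambda_k$ positive. They needed only a formal Taylor
series at the origin, and they showed by examples that the condition on
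the ratios cannot be dropped.

Joo, Kim and Schmalz \cite[Theorem 2.2]{JKS} then treated all
\emph{aligned} fields, diagonalizable or not, for
$F\in\mathcal C^\infty(0)$. Their proof uses a lexicographic induction
on the Taylor coefficients, a uniqueness theorem on plane regions cut
out by inequalities $|P_j(\zeta)|e^{-\lambda_j\Re\zeta}<1$, and a second
induction over the derivatives $\partial F/\partial\bar z_j$. It is the
proof presented in Cho's survey \cite{Cho}, and we know of no other one
that covers nondiagonalizable fields.

The proof below does without these three ingredients. It rests on the
following observations.
\begin{itemize}
\item[(1)] The first nonholomorphic Taylor term of $F$ would be
holomorphic along the \emph{linear part} of the field, and this is
impossible.
\item[(2)] In the complex time $\zeta=w+\sqrt w$, the flow contracts
exponentially and uniformly on the whole half-plane $\Re w>0$.
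\item[(3)] The pull-back of $F$ by this flow, taken \emph{modulo
holomorphic functions}, decays faster than every exponential in $w$.
It is therefore zero.
\end{itemize}
As a by-product, a formal Taylor series suffices for every aligned
field, whereas the method of \cite{JKS} requires $F$ to be
$\mathcal C^2$ near the origin \cite[Remark 5.2]{JKS}.

The conclusion of the theorem needs a word of care. We prove holomorphy
on the union of the leaves that approach the origin. In
\cite[Section 5.1]{JKS} this set is asserted to be the whole ball. That
is not automatic, and whenever it fails, the statement for the whole ball
is false (Remark \ref{r;sharp}). Thus our Theorem \ref{main} contains the
statement of \cite{JKS} for every field for which that statement is true.

Several ideas are borrowed. Treating the formal series first goes back
to Forelli. The Phragm\'en--Lindel\"of principle is used in both
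\cite{KPS} and \cite{JKS}, the polynomial form of the flow appears in
\cite{JKS}, and the continuation along leaves is the argument of
\cite[Lemma 6.1]{KPS}. The substitution in (2) is a variant of the map
defining Ilyashenko's standard quadratic domains in the theory of limit
cycles \cite{Il}; see also \cite{Sp}. Using functionals to show that a
vector-valued holomorphic function lies in a closed subspace is a
standard device; see \cite{AN} for results of this kind. Our contribution
is to combine the last two in the present problem. We quote only textbook
theorems, and no result of \cite{KPS} or \cite{JKS} is used.

\section{Aligned fields, their flows and Main Theorem}

\subsection{Aligned fields}
Let $X$ be a holomorphic vector field on a domain $\Omega\subset\CC^n$
containing the origin, with $X(0)=0$. Let $\lambda_1,\dots,\lambda_n$ be
the eigenvalues of its Jacobian matrix at $0$.

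\begin{defn}[cf.\ \cite{JKS}]
The field $X$ is \emph{aligned} if $\Re\lambda_j>0$ and
$\lambda_j/\lambda_k>0$ for all $j,k$.
\end{defn}

A nonzero constant factor does not affect the integral curves, so we
assume from now on that the $\lambda_j$ are real and that
$\lambda_j\ge1$. In \cite{JKS} aligned fields are defined through their
Poincar\'e--Dulac normal form \cite[Chapter 5]{Arnold}, which we also
use. There are holomorphic coordinates centered at $0$ in which
\begin{equation}\label{e;normal}
X=\sum_{j=1}^n\big(\lambda_jz_j+g_j(z_1,\dots,z_{j-1})\big)
\frac{\partial}{\partial z_j},
\end{equation}
where $g_1=0$ and the $g_j$ are holomorphic polynomials with $g_j(0)=0$
and
\begin{equation}\label{e;res}
g_j(e^{\lambda_1\zeta}z_1,\dots,e^{\lambda_{j-1}\zeta}z_{j-1})
=e^{\lambda_j\zeta}g_j(z_1,\dots,z_{j-1}),\qquad\zeta\in\CC.
\end{equation}
All computations near the origin are made in these coordinates.

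\subsection{The flow on a half-plane}
Regard \eqref{e;normal} as a field on $\CC^n$, and let $\Phi_\zeta$ be
the complex flow of $-X$. Write the $j$-th component of $\Phi_\zeta(z)$
as $e^{-\lambda_j\zeta}p_j(\zeta,z)$. By \eqref{e;res}, the flow
equations become
$$
\frac{\partial p_j}{\partial\zeta}=-g_j(p_1,\dots,p_{j-1}),
\qquad p_j(0,z)=z_j .
$$
Successive integration shows that each $p_j$ is a polynomial in
$(\zeta,z)$ that vanishes for $z=0$. In particular, each $\Phi_\zeta$,
$\zeta\in\CC$, is an automorphism of $\CC^n$ fixing the origin.

Let $\HH=\{w\in\CC:\Re w>0\}$ and, with the principal square root, put
$$
\Psi_w:=\Phi_{w+\sqrt w},\qquad w\in\HH .
$$

\begin{lem}\label{l;flow}
There is a constant $K\ge1$ such that
$$
|\Psi_w(z)|\le Ke^{-\Re w}|z|\qquad\text{for all } w\in\HH,\ |z|\le1 .
$$
\end{lem}

\begin{proof}
Since $\lambda_j\ge1$ and the polynomials $p_j$ vanish for $z=0$, there
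are constants $C,m$ with
$|\Phi_\zeta(z)|\le C(1+|\zeta|)^me^{-\Re\zeta}|z|$ for $\Re\zeta\ge0$
and $|z|\le1$. For $w\in\HH$ we have $|\arg\sqrt w|<\pi/4$, so that
$\Re\sqrt w\ge\sqrt{|w|/2}$. Hence any $K\ge1$ that bounds
$C(1+s+\sqrt s)^me^{-\sqrt{s/2}}$ for $s\ge0$ will do.
\end{proof}

\subsection{Statement of Main Theorem}
A function $F\colon\Omega\to\CC$ is \emph{holomorphic along $X$} if
$F\circ\gamma$ is holomorphic for every complex integral curve $\gamma$
of $X$ in $\Omega$. The \emph{leaves} are the maximal connected integral
curves in $\Omega$, a zero of $X$ counting as a one-point leaf. The
\emph{saturation set} $\Sat(X)$ is the union of the leaves whose closure
contains $0$.

Following \cite{KPS}, we say that $F$ has a \emph{formal Taylor series}
at $0$ if there are homogeneous polynomials $P_k$ of degree $k$ in
$(z,\bar z)$ such that, for every $N\ge1$,
\begin{equation}\label{e;taylor}
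F(z)=\sum_{k<N}P_k(z)+O(|z|^N)\qquad\text{near } 0 .
\end{equation}
This property is preserved by holomorphic changes of coordinates fixing
$0$. By Taylor's formula, every $F\in\mathcal C^\infty(0)$ has it.

\begin{thm}\label{main}
Let $X$ be an aligned field on $\Omega$, and suppose that
$F\colon\Omega\to\CC$
\begin{itemize}
\item[(i)] has a formal Taylor series at $0$, and
\item[(ii)] is holomorphic along $X$.
\end{itemize}
Then $F$ is holomorphic in a neighborhood of $\Sat(X)$. In particular,
$F$ is holomorphic near $0$, and it is holomorphic on $\Omega$ if
$\Sat(X)=\Omega$.
\end{thm}

\section{The formal Taylor series}

We first show that no $\bar z$ occurs in \eqref{e;taylor}.

\begin{prop}\label{p;formal}
Under the hypotheses of Theorem \ref{main}, every $P_k$ is a holomorphic
polynomial.
\end{prop}

\begin{proof}
Otherwise let $P_d$ be the first nonholomorphic one. Then
$G:=F-\sum_{k<d}P_k$ is holomorphic along $X$, and
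$G(z)=P_d(z)+O(|z|^{d+1})$. Let $A$ be the Jacobian matrix of $X$ at $0$,
and fix $z\in\CC^n$. As $\epsilon\downarrow0$, we have
$\epsilon^{-1}\Phi_\zeta(\epsilon z)\to e^{-\zeta A}z$, and hence
$$
\epsilon^{-d}\,G\big(\Phi_\zeta(\epsilon z)\big)\longrightarrow
P_d(e^{-\zeta A}z),
$$
uniformly for $|\zeta|\le1$. So the limit is holomorphic in $\zeta$ for
$|\zeta|<1$.

Write $P_d=\sum_\alpha z^\alpha\,\overline{q_\alpha(z)}$ with holomorphic
polynomials $q_\alpha$, and let
$Y=\sum_j(Az)_j\,\partial/\partial z_j$. Applying
$\partial/\partial\bar\zeta$ to the limit at $\zeta=0$ gives
$$
\sum_\alpha z^\alpha\,\overline{(Yq_\alpha)(z)}=0
\qquad\text{for all } z\in\CC^n .
$$
The monomials $z^\alpha\bar z^\beta$ are linearly independent, so
$Yq_\alpha=0$ for every $\alpha$. Therefore
$q_\alpha(z)=q_\alpha(e^{-tA}z)$ for all real $t$. Letting $t\to+\infty$
we get $q_\alpha(z)=q_\alpha(0)$. Thus $P_d$ is holomorphic, a
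contradiction.
\end{proof}

\section{A uniqueness theorem modulo holomorphic functions}

The next proposition takes us from the formal series to the function. It
involves no vector field, and it assumes no regularity of $F_w(z)$ in
the variable $z$.

\begin{prop}\label{p;unique}
Let $V\subset\CC^n$ be open, and let $F_w\colon V\to\CC$, $w\in\HH$, be
functions such that:
\begin{itemize}
\item[(a)] for each $z\in V$, the function $w\mapsto F_w(z)$ is
holomorphic on $\HH$ and bounded by a constant $M$ independent of $z$;
\item[(b)] for each $N\ge1$ there are a constant $C_N$ and holomorphic
functions $h_{N,w}$ on $V$ with
$\sup_V|F_w-h_{N,w}|\le C_Ne^{-N\Re w}$ for all $w\in\HH$.
\end{itemize}
Then every $F_w$ is holomorphic on $V$.
\end{prop}

\begin{proof}
Let $\ell^\infty(V)$ be the space of all bounded functions on $V$ with
the supremum norm. The bounded holomorphic functions form a closed
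subspace $H^\infty(V)$, which contains the $h_{N,w}$. Let $\Lambda$ be a
linear functional on $\ell^\infty(V)$, of norm at most $1$, that vanishes
on $H^\infty(V)$. By the Hahn--Banach theorem it suffices to show that
$u(w):=\Lambda(F_w)$ vanishes identically.

The function $u$ is holomorphic. Indeed, if the closed disc
$|w-w_0|\le r$ lies in $\HH$, then $F_w(z)=\sum_ka_k(z)(w-w_0)^k$ with
$|a_k(z)|\le Mr^{-k}$, by (a) and Cauchy's estimates. For $|w-w_0|<r$
this series converges in $\ell^\infty(V)$, and $\Lambda$ may be applied
term by term.

By (a) and (b),
$$
|u(w)|\le M\qquad\text{and}\qquad
|u(w)|=|\Lambda(F_w-h_{N,w})|\le C_Ne^{-N\Re w}.
$$
Thus $e^{Nw}u(w)$ is bounded on $\HH$, and its modulus has upper limit at
most $M$ at each point of the imaginary axis. The
Phragm\'en--Lindel\"of principle for the half-plane gives
$|u(w)|\le Me^{-N\Re w}$ on $\HH$. Let $N\to\infty$.
\end{proof}

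\section{Proof of Theorem \ref{main}}

\subsection{Continuation along the leaves}
Let $W$ be the open set of points near which $F$ is holomorphic. We first
check that $0\in W$ implies $\Sat(X)\subset W$. The tool is the classical
lemma of Hartogs \cite{Shabat}:
\begin{quote}
\it Let $D\subset\CC^{n-1}$ be a polydisc and let
$\Delta'\subset\Delta\subset\CC$ be concentric discs. If a function
$f(t,z')$ on $\Delta\times D$ is holomorphic in $t$ for each $z'$, and is
holomorphic on $\Delta'\times D$, then it is holomorphic on
$\Delta\times D$.
\end{quote}

Assume $0\in W$, and let $L\ne\{0\}$ be a leaf in $\Sat(X)$, with its
topology as a Riemann surface. Then $L\cap W$ is nonempty and open in
$L$. Let $p$ belong to its closure in $L$. Choose coordinates
$(t,z')\in\{|t|<3\}\times D$ centered at $p$ in which $X$ is a constant
multiple of $\partial/\partial t$. Some point $(t_0,0)$ with $|t_0|<1$
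lies in $W$. After shrinking $D$, the lemma applies with
$\Delta=\{|t-t_0|<2\}$ and shows that $p\in W$. Since $L$ is connected,
$L\subset W$.

\subsection{Holomorphy near the origin}
It remains to prove that $0\in W$. By \eqref{e;taylor}, $F$ is bounded on
a ball $U=\{|z|<\rho\}$, $\rho\le1$, in the normal coordinates. Let
$T_N=\sum_{k<N}P_k$, which is holomorphic by Proposition \ref{p;formal}.
Since $F$ and $T_N$ are bounded on $U$, \eqref{e;taylor} yields constants
$C_N$ with
$$
|F(z)-T_N(z)|\le C_N|z|^N\qquad\text{for all } z\in U .
$$
Put $V=\{|z|<\rho/K\}$. By Lemma \ref{l;flow},
$|\Psi_w(z)|<\rho e^{-\Re w}$ for $z\in V$ and $w\in\HH$. So we may define
on $V$
$$
F_w:=F\circ\Psi_w,\qquad h_{N,w}:=T_N\circ\Psi_w .
$$
Condition (a) of Proposition \ref{p;unique} holds because $F$ is bounded
on $U$ and holomorphic along $X$. Condition (b) holds because
$$
|F_w(z)-h_{N,w}(z)|\le C_N|\Psi_w(z)|^N\le C_Ne^{-N\Re w}.
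$$
Hence $F_1=F\circ\Phi_2$ is holomorphic on $V$. It follows that $F$ is
holomorphic on $\Phi_2(V)$, a neighborhood of the origin. This proves
Theorem \ref{main}. \hfill$\Box$

\begin{rem}
If $F\in\mathcal C^\infty(0)$, even the Hahn--Banach theorem is
unnecessary. Take $U$ so small that $F$ is continuous there, and use only
the suitably normalized functionals $f\mapsto\int_{\partial T}f\,dz_j$ on
bounded continuous functions. Here $T\subset V$ is a closed triangle in a
complex line parallel to the $z_j$-axis. The theorems of Morera and
Osgood then show that $F_w$ is holomorphic.
\end{rem}

\begin{rem}
Proposition \ref{p;formal} uses only $\Re\lambda_j>0$. The positivity of
the ratios $\lambda_j/\lambda_k$ enters once, in Lemma \ref{l;flow},
through the inequality $|e^{-\lambda_j\zeta}|\le e^{-\Re\zeta}$ for
$\Re\zeta\ge0$.
\end{rem}

\begin{rem}\label{r;sharp}
The set $\Sat(X)$ in Theorem \ref{main} is optimal. It contains $V$,
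since for $z\in V$ the path $\Psi_t(z)$, $t>0$, runs in $U$ from $z$ to
$0$. So if $\Sat(X)\ne\Omega$, the indicator function of
$\Omega\setminus\Sat(X)$ vanishes near $0$, is constant on each leaf, and
is not holomorphic on $\Omega$.

For $\Omega=B^n$, the equality $\Sat(X)=B^n$ holds whenever
$\Re\langle X(z),z\rangle>0$ on $B^n\setminus\{0\}$, because the
real-time flow of $-X$ then carries every point to $0$ inside the ball.
This covers the diagonal fields. It also covers every field
\eqref{e;normal} after the substitution $z_j\mapsto\epsilon^{n-j}z_j$
with $\epsilon>0$ small, which makes the coefficients of the $g_j$ of
size $O(\epsilon)$.

Without such a normalization the equality can fail, and there are even
smooth counterexamples to holomorphy on the whole ball. On $B^2$ consider
$$
X=z_1\frac{\partial}{\partial z_1}+(z_2+8z_1)\frac{\partial}{\partial z_2},
\qquad s=\frac{z_2}{8z_1},\qquad I=z_1e^{-s}.
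$$
Then $XI=0$ for $z_1\neq0$. The set
$E=\{z_1\ne0,\ |s|\le1,\ |I-\frac12|\le\frac1{10}\}$ is compact in
$\CC^2$, and $|z_1|\ge2/(5e)$ on it. At a point of $E$ with $|s|=1$ we
have $|z_2|\ge16/(5e)>1$, so $E\cap B^2\subset\{|z_2|<8|z_1|\}$. Take a
smooth function $\chi$ on $\CC$ supported in the disc of radius
$\frac1{10}$ about $\frac12$, with $\chi(\frac12)=1$. Put
$$
F=\chi(I)\ \text{ on } B^2\cap\{|z_2|<8|z_1|\},\qquad
F=0\ \text{ on } B^2\setminus E .
$$
These two open sets cover $B^2$, and the definitions agree on their
overlap. So $F$ is $\mathcal C^\infty$ on $B^2$ and constant on each
leaf. It vanishes near $0$, yet $F(\frac12,0)=1$. Theorems 1.4 and 2.2 of
\cite{JKS} must therefore be read with the hypothesis $\Sat(X)=B^n$ that
is used in their proof.
\end{rem}

\end{document}
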